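\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}
\title{Finding Tutte paths with arbitrary ends in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biedl and Kindermann showed that a Tutte path of a 2-connected plane graph can be found in linear time if its two ends and one of its edges are prescribed on the outer face. They asked whether the same is possible for arbitrary ends, where the best known running time is quadratic, and on other surfaces. We give a linear-time algorithm for arbitrary ends and extend it to the projective plane. As a consequence, a Hamiltonian path between any two given vertices of a 4-connected planar or projective-planar graph can be found in linear time. On every other surface, such a path may fail to exist.
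\end{abstract}

\section{Introduction}

A \emph{Tutte path} of a plane graph may miss vertices, but each component of the missed part has at most three neighbors on the path, and at most two if it reaches the outer face. These paths are the standard tool for proving that graphs on surfaces are Hamiltonian. We start from the following theorem, in which existence is due to Tutte and the time bound to Biedl and Kindermann.

\begin{theorem}[\cite{Tutte,BK}]\label{thm:BK}
Given a 2-connected plane graph with distinct vertices $X,Y$ and an edge $\alpha$, all on the outer face, a Tutte path from $X$ to $Y$ through $\alpha$ can be found in linear time.\footnote{We need the condition on both sides of the outer face between $X$ and $Y$. The reduction to 3-connected graphs in \cite{BK} first inserts $(X,Y)$, which hides one side. This can be avoided. Join a new vertex to $X$, $Y$ and the ends of $\alpha$, and take the triconnected component that contains it. Without the new vertex, this component is corner-3-connected in the sense of \cite{BK}, so their algorithm finds a path through all its exterior vertices. Their reduction is then needed only to expand the virtual edges of this path, and there the two ends are adjacent.}
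\end{theorem}

Thomassen \cite{Thomassen} proved that one end may be placed anywhere in the graph, and Sanders \cite{Sanders} that both may. It is this freedom that gives Hamiltonian paths between any two vertices of a 4-connected planar graph. Schmid and Schmidt \cite{SS} compute these paths in $O(n^2)$ time. The earlier linear-time algorithm of Chiba and Nishizeki \cite{CN} for 4-connected graphs also needs the ends on the outer face. For the projective plane, Thomas and Yu \cite{TY} proved that 4-connected graphs are Hamiltonian. Kawarabayashi and Ozeki \cite{KO} proved that they have a Hamiltonian path between any two vertices, and state an $O(n^2)$ bound for finding it. We know of no subquadratic algorithm for any of these problems.

Biedl and Kindermann close their paper by asking for linear time, both for Sanders' paths and on other surfaces. In this paper, we answer the first question, and we answer the second for the projective plane.

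\begin{theorem}\label{thm:plane}
Given a 2-connected plane graph, any two distinct vertices $X,Y$, and an edge $\alpha$ on the outer face, a Tutte path from $X$ to $Y$ through $\alpha$ can be found in linear time.
\end{theorem}

\begin{theorem}\label{thm:proj}
Let $G$ be a 2-connected non-planar graph embedded in the projective plane. Let $C$ be the boundary of a face, $(r,x)$ an edge of $C$, and $y\neq x$ any vertex. In linear time one can find a path $P$ that ends at $y$ and has the following properties.
\begin{itemize}
\item $P$ begins at the first vertex of $P$ that is met when walking along $C$ from $x$, away from $r$.
\item Every component of $G-P$ has at most three neighbors on $P$.
\item Every component that meets $C$ can be drawn in a disc with these neighbors on the boundary, and it has at most two of them unless it contains $r$.
\end{itemize}
If $y=r$, then $P$ begins at $x$ and forms a cycle with $(r,x)$.
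\end{theorem}

Theorem~\ref{thm:proj} is a version of the theorem of Kawarabayashi and Ozeki, and its last sentence corresponds to that of Thomas and Yu. So the new content of both theorems is the running time. We do not use the earlier existence proofs, but give a new one with Theorem~\ref{thm:BK} as its only black box about Tutte paths.

Peeling a graph from the outer face goes back to Tutte and Thomassen. We peel one edge at a time. This is possible because we tolerate one exceptional component at the beginning of the path, called the \emph{flap}; this notion is adapted from \cite{KO}. A flap is left untouched for as long as possible and is then resolved by Theorem~\ref{thm:BK}. The subproblems do overlap, which has been the usual obstacle to fast algorithms \cite{SS}, but along the main branch of the recursion no vertex lies in more than two resolved flaps.

\subsection{Preliminaries}

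Input graphs are simple and have $n$ vertices. They are embedded in the plane or the projective plane (see \cite{MT} for background), so they have $O(n)$ edges. A vertex or edge of a plane graph is \emph{exterior} if it lies on the outer face, and \emph{interior} otherwise. We write $Z[a,b]$ for the part of a path or oriented cycle $Z$ from $a$ to $b$.

We sometimes add a \emph{virtual edge}, which may be parallel to a real one; two parallel edges count as a cycle. Theorem~\ref{thm:BK} remains true if $\alpha$ is such an edge. Indeed, if $\alpha$ joins $X$ and $Y$, then it is itself a Tutte path, and otherwise its real copy is interior and can be ignored.

\paragraph{Bridges and Tutte paths.}
For a vertex set $S$, an \emph{$S$-bridge} is a component $K$ of $G-S$. Its neighbors in $S$ are its \emph{attachment points}. Let $K^+$ consist of $K$, its attachment points, and the edges from $K$ to them. A path $P$ in a plane graph is a \emph{Tutte path} if every $V(P)$-bridge has at most three attachment points, and at most two if it contains an exterior vertex.

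\paragraph{Flat bridges and flaps.}
Let $Z$ be a path or cycle. A bridge $K$ that meets $Z$ is \emph{$k$-flat along $Z$} if, after possibly splitting attachment points into several copies, $K^+$ can be drawn in a closed disc such that
\begin{itemize}
\item there are at most $k$ copies of attachment points in total, all on the boundary circle, and
\item the edges of $Z$ with an end in $K$ form one path, the \emph{rim path} of $K$, which runs along the circle.
\end{itemize}
The set $S$ is \emph{good along $Z$} if every $S$-bridge has at most three attachment points and every $S$-bridge that meets $Z$ is 2-flat along $Z$.

Now let $C$ be a cycle, oriented along its edge $e=(r,x)$. We call $r$ the \emph{tail} and $x$ the \emph{head}. A set $S$ that meets $C$ is \emph{almost good for $(C,e)$} if
\begin{itemize}
\item it satisfies the conditions for being good along $C$, except that the bridge containing $r$ (the \emph{flap}, if there is one) need only be 3-flat, and
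\item $r\in S$ implies $x\in S$.
\end{itemize}
The \emph{start} of $S$ is its first vertex on $C$, walking from $x$. Note that if $r\in S$, then $S$ is good along $C$ and its start is $x$.

\paragraph{Plane chains.}
A \emph{plane chain} is a graph $H$ with a path $Z$, its \emph{rim}, such that a virtual edge between the ends of $Z$ turns $H$ into a 2-connected plane graph whose outer cycle consists of $Z$ and this edge. A single vertex also counts as a plane chain. The blocks of $H$ form a row along $Z$.

The following facts are proved in Section~\ref{sec:details}.

\begin{property}\label{p:tutte}
Let $P$ be a path in a 2-connected plane graph that uses an edge of the outer cycle $C$. Then $P$ is a Tutte path if and only if $V(P)$ is good along $C$.
\end{property}

\begin{property}\label{p:sub}
An $S$-bridge that is $k$-flat along $Z$ is $k$-flat along every subpath of $Z$ that it meets and that begins in $S$.
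\end{property}

\begin{property}\label{p:glue}
Let $H_1$ and $H_2$ share only a vertex $u$. Let $Z_1\subseteq H_1$ be a path ending at $u$, let $Z_2\subseteq H_2$ be a path beginning at $u$, and let $S_1$ be good along $Z_1$ in $H_1$.
\begin{enumerate}
\item[(a)] If $S_2$ is good along $Z_2$ in $H_2$ and $u\in S_1\cap S_2$, then $S_1\cup S_2$ is good along $Z_1\cup Z_2$ in $H_1\cup H_2$.
\item[(b)] If $H_2$ is a plane chain with rim $Z_2$, then $S_1$ is good along $Z_1\cup Z_2$ in $H_1\cup H_2$.
\end{enumerate}
\end{property}

\begin{property}\label{p:root}
If $x\in S$ and $S$ is good along $C-e$ in $G-e$, then $S$ is almost good for $(C,e)$ in $G$.
\end{property}

\subsection{Deleting one edge}\label{sec:delete}

Let $G$ be 2-connected and embedded so that all faces are bounded by cycles. Let $C$ bound a face $R$ (the outer face if $G$ is plane), let $e=(r,x)$ be an edge of $C$, and let $f$ be the other face at $e$.

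Every cut vertex of $G-e$ separates $x$ from $r$. So the blocks of $G-e$ form a row $B_1,\dots,B_m$ with \emph{ports} $s_0=x,s_1,\dots,s_m=r$, where $B_i$ contains $s_{i-1}$ and $s_i$. The path $Z=C-e$ passes through the ports in order, and so does the boundary of $f$.

We will select one block $B=B_j$ as the \emph{core}, and we then use the following notation.
\begin{itemize}
\item $s=s_{j-1}$ and $t=s_j$ are the ports of the core.
\item The \emph{front} is $F=B_1\cup\dots\cup B_{j-1}$, and the \emph{back} is $D=B_{j+1}\cup\dots\cup B_m$. If $j=1$, then $F$ is the vertex $x$; if $j=m$, then $D$ is the vertex $r$.
\item $Z_B=Z[s,t]$, and $L$ is the path from $t$ to $s$ along $f$ in $B$.
\item If $Z_B$ followed by $L$ is a cycle, we call it $C_B$, and we write $e_B$ for the last edge of $L$. Its head is $s$.
\end{itemize}
If $G$ is plane, then $F$ and $D$ are plane chains with rims $Z[x,s]$ and $Z[t,r]$, and $B$ is either an edge or has outer cycle $C_B$.

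\section{Tutte paths in planar graphs}\label{sec:plane}

For the induction we ask for two paths instead of one.

\begin{lemma}\label{lem:two}
Let $G$ be a 2-connected plane graph with outer cycle $C$, and let $e=(r,x)$ be a possibly virtual edge of $C$. Let $v,p,q$ be three distinct vertices, with $v$ on $C$ and $v\neq x$. Then there are disjoint paths $P_1,P_2$ (possibly single vertices) such that $S=V(P_1\cup P_2)$ is almost good for $(C,e)$, path $P_1$ begins at the start of $S$, path $P_2$ begins at $v$, and their other ends are $p$ and $q$ in some order.
\end{lemma}

We call $v,p,q$ the \emph{terminals}. Before the proof, we describe three tools.

\paragraph{Requests.}
A \emph{request} asks for a Tutte path from $X$ to $Y$ through an exterior edge $\alpha$, as in Theorem~\ref{thm:plane}. If $\alpha$ joins $X$ and $Y$, we return $\alpha$. If $X$ and $Y$ are exterior, we use Theorem~\ref{thm:BK}. Otherwise, orient $C$ so that $e=\alpha$ has a tail $r\notin\{X,Y\}$, and apply Lemma~\ref{lem:two} with $v=r$ and $\{p,q\}=\{X,Y\}$. Since $r\in S$, the set $S$ is good along $C$ and $P_1$ begins at $x$. So $P_1\cup\alpha\cup P_2$ is the requested path. In particular, Lemma~\ref{lem:two} yields the path of Theorem~\ref{thm:plane}.

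\paragraph{Routes.}
Let $H$ be a plane chain whose rim begins at $u$, and let $z$ be any vertex of $H$. A \emph{route} to $z$ is a path from $u$ to $z$ whose vertex set is good along the rim. If $z=u$, the single vertex is a route by Property~\ref{p:glue}(b). Otherwise, take the first block that contains $z$. In each earlier block, request a Tutte path between its two ports, and in this block request one from its first port to $z$. The prescribed exterior edges are arbitrary, and a block that is an edge is simply traversed. By Properties~\ref{p:tutte}--\ref{p:glue}, the concatenation is a route.

\paragraph{The closing trick.}
The next lemma extends a path backwards through a flap. Arguments of this kind appear in \cite{Thomassen,TY} and in the substitution trick of \cite{BK}. The proof is in Section~\ref{sec:details}.

\begin{lemma}\label{lem:close}
Let $K$ be a 3-flat bridge, given with its drawing, whose rim path $\sigma$ runs from an attachment point $a$ to an attachment point $b$. Let $u\in K$ be on $\sigma$. In $O(|K^+|)$ time one can find a path $Q$ from $u$ to $b$ with $Q-b\subseteq K$ such that every component of $K-Q$ has at most three neighbors, and every component that meets $\sigma[u,b]$ avoids $\sigma[a,u]$ and is 2-flat along $\sigma$.
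\end{lemma}

This lets us pass from the core back to $G$. The embedding of the core plays no role here, so we can reuse the statement in the projective plane.

\begin{lemma}\label{lem:lift}
In the notation of Section~\ref{sec:delete}, assume that $F$ and $D$ are plane chains and that $C_B$ is a cycle. Let $S\subseteq V(B)$ be almost good for $(C_B,e_B)$ in $B$, with start $b$.
\begin{enumerate}
\item[(a)] If $S$ avoids $L-s$, then $S$ is almost good for $(C,e)$ in $G$, with the same start.
\item[(b)] Otherwise there is a path $Q$ in $B$ from $s$ to $b$, meeting $S$ only in $b$, such that $S\cup V(Q)$ is good along $Z_B$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The flap $K$ of $B$ contains $L-s$, so $L$ is part of its rim path. The graph $D\cup e\cup F$ is a plane chain with rim $C[t,s]$, and it meets $B$ only in the ends of $L$. Attach it to the drawing of $K^+$, outside the disc and alongside $L$, so that $C[t,s]$ replaces $L$ in the rim path. This adds no copy of an attachment point. The result is a 3-flat bridge of $G$ that contains $r$, and all other bridges are unchanged. The vertex $b$ lies on $Z_B$, and $F-s$ avoids $S$, so the start is still $b$.

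(b) Let $a$ be the last vertex of $S$ on $L-s$. If $s\in S$, let $Q=s$. The flap, if any, then meets $C_B$ only between $a$ and $s$, so it avoids $Z_B$. If $s\notin S$, then the tail of $e_B$ is not in $S$ either. So $s$ lies in the flap, whose rim path $\sigma$ runs from $a$ to $b$. Apply Lemma~\ref{lem:close} with $u=s$; we say that the flap is \emph{closed}. Since $\sigma[a,s]\subseteq L$, each new bridge that meets $Z_B$ meets $\sigma[s,b]$, and so is 2-flat. In both cases all bridges that meet $Z_B$ are 2-flat along $C_B$, and Property~\ref{p:sub} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}}\label{sec:cases}

We use induction on the number of edges. Requests and routes are therefore available in all graphs with fewer edges than $G$, and we will use them only in such graphs.

The \emph{index} of a vertex is the largest $i$ such that $B_i$ contains it. Let $j$ be the median of the indices of $v,p,q$, and let $B_j$ be the core. A terminal is \emph{early} if its index is less than $j$, and \emph{late} if it is greater than $j$. There is at most one of each kind. An early terminal lies in $F-s$, and a late one lies in $D$.

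To \emph{pull in} a late terminal $z$ means to find a route in $D$ from $t$ to $z$, to replace $z$ by $t$, and later to append the route to the path that ends at $t$. The terminals remain distinct: if $j<m$, then $t$ has index $j+1$, so no terminal other than $z$ can equal $t$.

Except for one situation in Case 3, we build paths with $x\in S$ such that $S$ is good along $Z$ in $G-e$. This suffices by Property~\ref{p:root}. Goodness always follows by combining the parts with Properties~\ref{p:tutte}--\ref{p:glue}, using Property~\ref{p:glue}(b) for $D$ when no terminal is late.

\subsubsection{Case 1: $p$ or $q$ is early}

Say $p$ is early. Add a virtual edge $(s,x)$ to $F$ and request a Tutte path from $s$ to $p$ through it. Removing $s$ leaves a path $P_1$ from $x$ to $p$, and $V(P_1)\cup\{s\}$ is good along $Z[x,s]$ in $F$.

Pull in the late terminal, if there is one. Now $v$ and $q$ lie in $B$. Request a Tutte path of $B$ between them through an exterior edge at $s$; if $B$ is an edge, take this edge. Together with the route in $D$, if any, this gives $P_2$. It visits $s$ and is disjoint from $P_1$, so the parts combine as required.

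\subsubsection{Case 2: Neither $p$ nor $q$ is early, and $v$ lies in $F$}

Here $j>1$, since $v\neq x$. Add a virtual edge $(r,s)$ to the plane chain $B\cup D$ and request a Tutte path from $p$ to $q$ through it. Removing the virtual edge leaves two disjoint paths, from $r$ and from $s$, that end at $p$ and $q$ in some order.

Add a virtual edge $(x,s)$ to $F$ and request a Tutte path from $x$ to $v$ through it. Removing $x$ leaves a path between $v$ and $s$. Let $P_2$ be this path followed by the path from $s$. Let $P_1$ be the edge $e$, from $x$ to $r$, followed by the path from $r$. Again the parts combine as required.

\subsubsection{Case 3: None of the above}

No terminal is early, and $v\neq s$. Pull in the late terminal, if there is one. Then $B$ contains three distinct terminals, so it is 2-connected, and $v$ lies on $Z_B$. Apply induction to $B$ with $(C_B,e_B)$, and let $S$ be the resulting vertex set.

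If $S$ avoids $L-s$, then $t\notin S$, so no terminal was late. By Lemma~\ref{lem:lift}(a), the same two paths work for $G$.

Otherwise, extend $P_1$ backwards to $s$ by the path $Q$ of Lemma~\ref{lem:lift}(b), and then to $x$ by a route in $F$. Append the route in $D$, if any. The resulting set is good along $Z$ in $G-e$.

\medskip
This proves Lemma~\ref{lem:two}. We note for later use that \emph{the paths use $e$ only in Case 2}. The running time is analyzed in Section~\ref{sec:time}.

\section{Tutte paths in the projective plane}\label{sec:proj}

In the projective plane, we follow the block that contains the crosscap until it can be cut open.

\begin{lemma}\label{lem:proj}
Let $G$ be a 2-connected graph embedded in the projective plane with all faces bounded by cycles. Let $C$ be one of these cycles, $e=(r,x)$ an edge of $C$, and $y\neq x$ a vertex. Then there is a path $P$ ending at $y$ such that $V(P)$ is almost good for $(C,e)$ and $P$ begins at its start. If $y=r$, then $P$ does not use $e$.
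\end{lemma}

This yields the path of Theorem~\ref{thm:proj}, for two reasons. First, all faces of a 2-connected non-planar graph in the projective plane are bounded by cycles (Section~\ref{sec:details}). Second, among at most three copies on a circle any two are consecutive, so copies of the same attachment point can be merged again.

The choice of the core is dictated by the following lemma, also proved in Section~\ref{sec:details}.

\begin{lemma}\label{lem:core}
Exactly one block $B$ of $G-e$ contains a one-sided cycle. With $B$ as the core, $F$ and $D$ are plane chains. The faces of $B$ in the projective plane are faces of $G$, except for one open disc with boundary walk $Z_B\cup L$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:proj}}

We use induction on the number of edges. Set $y'=t$ if $y$ lies in $F\cup D$, and $y'=y$ otherwise. In both cases, $y'$ is a vertex of $B-s$. It suffices to find
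\begin{quote}
$(*)$\quad a path $P_B$ in $B$ from $s$ to $y'$ whose vertex set is good along $Z_B$.
\end{quote}
Indeed, if $y\notin F\cup D$, we prepend a route in $F$ from $x$ to $s$ and apply Properties~\ref{p:glue} and~\ref{p:root}. If $y\in F\cup D$, we add a virtual edge $(s,t)$ to the plane chain $D\cup e\cup F$, request a Tutte path from $x$ to $y$ through this edge, and substitute $P_B$ for it. The result contains $s$ and $t$, so every bridge lies in one of the two parts, and its vertex set is good along $C$. If $y=r$, then $e$ joins the ends of the requested path and hence is not used.

\subsubsection{Case 1: $Z_B$ and $L$ share only their ends}

All faces of $B$ are bounded by cycles, so we can apply induction to $B$, $(C_B,e_B)$ and $y'$. If the resulting path avoids $L-s$, then $y'\neq t$, hence $y\notin F\cup D$, and Lemma~\ref{lem:lift}(a) shows that the path already works for $G$. Otherwise, Lemma~\ref{lem:lift}(b) gives $(*)$.

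\subsubsection{Case 2: $Z_B$ and $L$ share an inner vertex}

Let $w$ be the first such vertex on $Z_B$. Draw a closed curve through $w$ and across the face bounded by $Z_B\cup L$, joining the corner of $w$ on $Z_B$ to its corner on $L$. If this curve were two-sided, it would separate $s$ from $t$, and $w$ would be a cut vertex of the block $B$. So it is one-sided, and cutting along it turns the projective plane into a disc.

We obtain a connected plane graph $B^\circ$ in which $w$ has two copies $w_1,w_2$. Its outer walk runs
\[
w_1\ \xrightarrow{\ Z_B\ }\ t\ \xrightarrow{\ L\ }\ w_2\ \xrightarrow{\ Z_B\text{ reversed}\ }\ s\ \xrightarrow{\ L\text{ reversed}\ }\ w_1 .
\]
Add a virtual edge $e^\circ=(s,w_1)$ in the outer face, enclosing the fourth part. The new outer walk $C^\circ$ is a cycle, for the following reasons. The first and third parts are disjoint, since $Z_B$ is a path. The second and third share only $w_2$, by the choice of $w$. A vertex other than $t$ on both the first and the second would separate $t$ from $s,w_1,w_2$, and would thus be a cut vertex of $B$. All other faces are bounded by cycles as well, so $B^\circ+e^\circ$ is 2-connected.

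Apply Lemma~\ref{lem:two} to $B^\circ+e^\circ$ and $(C^\circ,e^\circ)$ with $v=w_2$, $q=s$ and $p=y'$, where $p=w_1$ if $y'=w$. We claim that the paths do not use $e^\circ$. All ports of $B^\circ$ lie on the fourth part of the walk, and the third part meets the fourth only in $s$. So $v$ and $q$ lie in the last block of $B^\circ$, and $v$ is not a port. Therefore the last block is the core, $v$ is not in the front, and Case 2 of Section~\ref{sec:cases} does not apply.

The tail $s$ of $e^\circ$ is a terminal. Hence $P_1$ begins at $w_1$, and the vertex set of the two paths is good along $C^\circ$. Identifying $w_1$ with $w_2$ joins them into one path from $s$ to $y'$ in $B$. Since $w_1,w_2,s$ are on the paths, the rim path of any bridge lies within the first two parts of the walk or within the third. So every bridge that meets $Z_B$ is 2-flat along $Z_B$. This gives $(*)$ and proves Lemma~\ref{lem:proj}.

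\section{Applications}

\begin{theorem}\label{thm:ham}
Let $G$ be a 4-connected graph that is planar or projective-planar, and let $X\neq Y$ be any two vertices. A Hamiltonian path from $X$ to $Y$ can be found in linear time. If $G$ is planar, the path can be made to use any given edge $\alpha\neq(X,Y)$.
\end{theorem}

\begin{proof}
An embedding can be found in linear time \cite{HT,Mohar}. We use that a path with at least four vertices has no bridge with at most three attachment points, since these would separate $G$.

Assume that $G$ is planar, and choose $\alpha$ arbitrarily if none is given. At least one of the two faces at $\alpha$ has a boundary $C$ with $|V(C)\cup\{X,Y\}|\ge4$. Make it the outer face and apply Theorem~\ref{thm:plane}. The path has at least three vertices. If it had exactly three, some bridge would meet $C$, and its at most two attachment points would separate $G$. So the path has at least four vertices and is Hamiltonian.

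Assume that $G$ is not planar. At least four faces contain $X$, and at most two of them are triangles containing $Y$. So some face boundary $C$ through $X$ has $|V(C)\cup\{Y\}|\ge 4$. Apply Theorem~\ref{thm:proj} with $x=X$ and $y=Y$. If the path had at most three vertices, there would be a single bridge, attached to all of them, and it would meet $C$. Its drawing in a disc would then extend to a planar drawing of $G$. So the path is Hamiltonian, and therefore it begins at $X$.
\end{proof}

Taking $X$ and $Y$ adjacent gives, in linear time, a Hamiltonian cycle through any two edges of a 4-connected planar graph, and through any one edge of a 4-connected projective-planar graph.

It is known that Hamiltonian-connectedness does not extend to further surfaces \cite{KO}. For example, $K_{4,4}$ is 4-connected and embeds in the torus and in the Klein bottle, hence in every closed surface other than the sphere and the projective plane. It has no Hamiltonian path between two vertices of the same color class. So Theorem~\ref{thm:ham} is optimal both in its running time and in its range of surfaces.

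\section{Additional proof details}\label{sec:details}

\subsection{Combining good sets}

\begin{proof}[Proof of Property~\ref{p:tutte}]
Goodness clearly implies the Tutte condition. Conversely, let $P$ be a Tutte path and let $K$ be a bridge that meets $C$. A maximal subpath of $C$ in $K$ has two neighbors on $C$. They are distinct, since $P$ uses an edge of $C$, so they are the only attachment points of $K$. A second such subpath would have the same two neighbors, and then no edge of $C$ would be on $P$. Hence the disc bounded by $C$ provides the required drawing.
\end{proof}

\begin{proof}[Proof of Property~\ref{p:sub}]
Since the subpath begins in $S$, its edges with an end in the bridge form a subpath of the rim path. Keep the same drawing.
\end{proof}

\begin{proof}[Proof of Property~\ref{p:glue}]
In (a), every bridge is a bridge of $H_1$ or of $H_2$. In (b), assume that $H_2$ is not a single vertex; then $H_2-u$ is connected. If $u\in S_1$, it is a 1-flat bridge. Otherwise it joins the bridge that contains $u$, whose rim path ends at $u$. Attach a drawing of $H_2$ at $u$, outside the disc, so that $Z_2$ continues the rim path, and enlarge the disc.
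\end{proof}

\begin{proof}[Proof of Property~\ref{p:root}]
If $r\in S$, no bridge is affected by $e$. Otherwise the bridge containing $r$ is 2-flat, and its rim path ends at $r$. Place a new copy of $x$ on the circle next to $r$, and draw $e$ along the circle.
\end{proof}

\subsection{The closing trick}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
We treat the copies in the drawing of $K^+$ as distinct vertices. Let $c$ be the third copy, if there is one. Delete $c$ and add a virtual edge $(a,u)$ outside the disc, alongside $\sigma[a,u]$. In the resulting connected plane graph $H$, all former neighbors of $c$ are exterior, and so is the path $\pi$ formed by $(a,u)$ and $\sigma[u,b]$.

The path $\pi$ runs through a row of blocks of $H$. In each block that is not an edge, use Theorem~\ref{thm:BK} to replace its part of $\pi$ by a Tutte path with the same ends and the same first edge. We obtain a path from $a$ to $b$ that begins with $(a,u)$. Let $Q$ be its part from $u$ to $b$.

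Consider a component $K'$ of $K-Q$. Either it has only one neighbor in $H$, or it consists of a bridge within one of these blocks together with the parts of $H$ that hang from that bridge. In the latter case, if $K'$ contains an exterior vertex of $H$, then the bridge contains an exterior vertex of its block. So $K'$ has at most three neighbors in $H$, and at most two if it contains an exterior vertex of $H$. The latter holds whenever $K'$ is adjacent to $c$, so $K'$ has at most three neighbors in total.

Now let $K'$ meet $\sigma[u,b]$. The path $Q$ crosses the disc from $u$ to $b$. It therefore separates $K'$ from the opposite arc of the circle, which contains $c$ and $\sigma[a,u]-u$. Thus $K'$ avoids $\sigma[a,u]$ and is not adjacent to $c$. As it contains an exterior vertex of $H$, it has at most two neighbors. Hence it meets $\sigma$ in a single subpath and is attached only to the two neighbors of this subpath on $\sigma$. The inherited drawing shows that it is 2-flat.
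\end{proof}

\subsection{Blocks in the projective plane}

We first verify that all faces of a 2-connected non-planar graph in the projective plane are bounded by cycles. If a face is not an open disc, then the graph lies in a disc and is planar. If a facial walk repeats a vertex $w$, some closed curve through this face meets the graph only in $w$. If the curve is two-sided, then $w$ is a cut vertex. If it is one-sided, we cut along it and re-identify the two copies of $w$ in the outer face, which gives a planar drawing.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Every face other than $R$ and $f$ has its boundary cycle within one block of $G-e$. Each of $R$ and $f$ has exactly one corner at $s_i$, for $0<i<m$. So these two corners split the edges around $s_i$ into two intervals, one in $B_i$ and one in $B_{i+1}$.

Consequently, $B_i$ plus a virtual edge $(s_{i-1},s_i)$ has a cellular embedding in a closed surface $\Sigma_i$. Its faces are the faces of $G$ within $B_i$ and two new ones, bounded by the virtual edge together with the part of $Z$ in $B_i$, or with the part of the boundary of $f$ in $B_i$. Compared with $G$, these $m$ embeddings have $m-1$ more vertices, $m-1$ more edges and $2m-2$ more faces. By Euler's formula,
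\[
\sum_{i=1}^m\bigl(2-\chi(\Sigma_i)\bigr)=2m-(1+2m-2)=1 .
\]
So one $\Sigma_j$ is the projective plane and all others are spheres. Deleting the virtual edge merges the two new faces into one open disc and leaves the embedding that $B_i$ inherits from $G$. All claims follow.
\end{proof}

\section{Linear-time complexity}\label{sec:time}

We now show that the constructions for Lemmas~\ref{lem:two} and~\ref{lem:proj} take linear time, which completes the proofs of Theorems~\ref{thm:plane} and~\ref{thm:proj}.

\subsection{Calls and heirs}

A \emph{call} is one application of Lemma~\ref{lem:two} or~\ref{lem:proj}. Requests that are answered directly or by Theorem~\ref{thm:BK} do not count as calls.

The \emph{rank} of a call of Lemma~\ref{lem:two} is the number of its interior terminals, so it is at most two. An interior terminal of a child call is an interior terminal of the parent, and it belongs to no other child. Hence the ranks of the children sum to at most the rank of the parent. A child of rank zero can only be the call on the core in Case 3. So at most one child has the same rank as its parent; we name it the \emph{heir}. We prove the time bound by induction on the rank. We may thus assume that all other children and requests are solved, on copies of their graphs, in time linear in their size.

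We treat Lemma~\ref{lem:proj} after Lemma~\ref{lem:two}. Here the heir is the call on the core in Case 1. All requests, and the whole of Case 2, take linear time by the planar result.

In both settings, number the initial call and its successive heirs $1,2,\dots$. There are $O(n)$ of them, since the number of edges decreases. A block of $G-e$ that is not passed on to the heir is \emph{discarded}. Each edge is discarded at most once, so all work on discarded blocks takes $O(n)$ time in total. It remains to bound the time for finding the blocks and for closing flaps in heirs.

\subsection{Data structures and finding the blocks}

We store the circular order of the edges at each vertex as a doubly linked list, with the usual edge signs in the projective plane. Each vertex of $C$ is marked and knows its corner in $R$. An heir works in the same data structure as its parent. We cut the lists at the ports, mark the vertices that join the cycle, and undo these changes on return. Paths are recorded by marking their vertices and edges.

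\paragraph{Finding the ports.}
A call walks once around $f$ and collects the marked vertices. In the plane, these are exactly the ports.

In the projective plane, let $z\neq x,r$ be such a vertex. The corners of $R$ and $f$ split the edges at $z$ into two intervals. Consider the two edges that lead from $z$ towards $x$, along $Z$ and along $f$. If $z$ is a port, they lie in the same interval, by the proof of Lemma~\ref{lem:core}. If not, then $z$ is an inner vertex of both $Z_B$ and $L$, and they lie in different intervals, because the curve through $z$ considered in Case 2 of Section~\ref{sec:proj} is one-sided. If the edges around each vertex are numbered once at the beginning, this test takes constant time. When it reveals a vertex that is not a port, we are in the last call and can afford linear time.

\paragraph{Exploring the blocks.}
The edges of a block at each of its ports form a known interval, so a graph search explores the block in time proportional to its size. Following Even and Shiloach \cite{ES}, we run the $m$ searches in lockstep and stop when only one is unfinished. The time is proportional to the total size of all blocks except a largest one, plus a constant.

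The finished searches show which blocks contain terminals or $y$, and, from the edge signs, whether they contain a one-sided cycle. The same information about the last block follows by elimination. This determines the core and the case. If the heir works on a single block, or if there is no heir, we charge the search to the discarded blocks.

\paragraph{Heirs with a virtual edge.}
The only other heirs are $F+(s,x)$ in Case 1 and $(B\cup D)+(r,s)$ in Case 2 of Section~\ref{sec:cases}. Such an heir deletes its virtual edge at once, and then examines some of the same blocks and part of the same face $f$ again.

This happens at most twice in a row. In an heir that comes from a request, $v$ is the last port, so Case 2 does not apply. In the heir $F+(s,x)$, moreover, one of $p,q$ is the first port and the other is interior. Only the former can be early, so a request in the front has exterior ends and is not a call. Hence the next heir, if any, works on a single block.

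The calls therefore fall into groups of at most three. At the end of a group, all but at most one of its blocks have been discarded, and its face $f$ has disappeared. Different groups examine different faces of the graph of call~1. So finding the blocks takes $O(n)$ time overall. The same bound covers the tests of whether $S$ meets $L-s$.

\subsection{Closing flaps}

Lemma~\ref{lem:lift}(a) requires no work; in particular, we never list the vertices of a flap that stays open. When a flap $K$ is closed, we find it by a search from $s$ through the vertices not in $S$, and we find its rim path $\sigma$ by walking along $C_B$.

We also need its drawing. Let $a,b$ be the ends of $\sigma$. If they are distinct vertices, no splitting is needed. We complete $\sigma$ to a cycle by new edges, through the third attachment point if there is one, and compute a planar embedding of $K^+$ and these edges in which this cycle bounds a face \cite{HT}. If $a=b$, then $K$ has exactly one more attachment point $c$, because $B$ is 2-connected and $|S|\ge2$. We embed $K^+$ and a new edge $(b,c)$ so that $\sigma$ bounds a face, and split $b$ by cutting along this edge. These embeddings exist since $K$ is 3-flat.

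Thus closing $K$ takes time proportional to the sum of the degrees of its vertices. If the core is not the heir, this is charged to discarded blocks. The remaining closings take $O(n)$ time by the following claim.

\begin{claim}
Among the flaps closed by calls whose heir is the call on the core, at most two contain any given vertex.
\end{claim}

\begin{proof}
Flaps are closed on the way back from the recursion. Suppose that a vertex $z$ lies in the flap closed by call $k$, and afterwards in the flap closed by call $i<k$. Let $B$ and $B'\subseteq B$ be the cores of calls $i$ and $k$. We use $s,b,\sigma$ as in call $i$.

We first show that $\sigma[s,b]-b$ is disjoint from $B'$. Let $h>i$ be minimal such that the paths returned by call $h$ contain the head of that call. Then $h\le k$, because call $k$ closes a flap. Calls $i+1,\dots,h-1$ all used Lemma~\ref{lem:lift}(a), since every other outcome puts the head on a path. They passed on the same start, so $b$ is the head of call $h$, and $\sigma[s,b]$ is the concatenation of the rims of their fronts. No vertex of this path other than $b$ belongs to the graph of call $h$, and that graph contains $B'$.

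Now assume that, after call $i$ has closed its flap, $z$ lies in a bridge $K'$ that meets $Z_B$. Then $K'$ meets $\sigma[s,b]$. By Lemma~\ref{lem:close}, it has only two attachment points $c$ and $d$, both on $\sigma[s,b]$. Let $c$ be the earlier one, so that $c\notin B'$. The graph $B'$ is 2-connected and contains at least two path vertices, since a flap was closed in it. So $B'-d$ is connected and contains both $z$ and a path vertex. Hence $K'$ has an attachment point other than $c$ and $d$, a contradiction.

Therefore $z$ now lies on a path, or in a bridge that avoids the cycle $C$ of call $i$. The cycle of a parent meets the graph of its heir only within the cycle of the heir, and the rest of the parent is attached only at vertices of that cycle. So such a bridge never changes again and never becomes a flap.
\end{proof}

This completes the proofs of Theorems~\ref{thm:plane} and~\ref{thm:proj}.

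\section{Outlook}

We have shown that Tutte paths with arbitrary ends can be found in linear time in the plane and in the projective plane. Two features of the algorithm of Biedl and Kindermann do not carry over. We do not provide distinct representatives for the bridges, and our running time is bounded in terms of $n$ rather than the degrees of the faces incident to the path. Can either be achieved for arbitrary ends?

On the torus and the Klein bottle the ends can no longer be prescribed freely, and our results say nothing about weaker statements there. Thomas, Yu and Zang \cite{TYZ} proved that 4-connected toroidal graphs have Hamiltonian paths. Can these be found in linear time? Whether such graphs always have a Hamiltonian cycle is the conjecture of Gr\"unbaum and Nash-Williams, which to our knowledge remains open.

\end{document}
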